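\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Lp}{L^\dagger}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\absn}[1]{\bigl\|\,|#1|\,\bigr\|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\polylog}{polylog}

\title{Faster Approximation of the Diagonal of a Laplacian's Pseudoinverse\\ on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electrical closeness of all vertices of a graph is determined by the diagonal of $\Lp$, the pseudoinverse of its Laplacian. For unweighted small-world graphs with $n$ vertices and $m$ edges, Angriman, Predari, van der Grinten and Meyerhenke approximate this diagonal within $\pm\eps$ in time $\Ot(m\eps^{-2})$. For general graphs, work by Chu et al.\ gives a relative error $\eps$ in time $m^{1+o(1)}+n^{1+o(1)}\eps^{-3/2}$.

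We present a randomized algorithm that approximates every diagonal entry within a factor $1\pm\eps$ in time
\[
\Ot\bigl(\min\{\,m\,\eps^{-2/3},\ m+n\,\eps^{-1}\}\bigr).
\]
It works on all connected graphs with polynomially bounded weights, whatever their diameter or expansion. The same methods approximate the effective resistances of any $t$ vertex pairs in time $\Ot(m+(n+t)/\eps)$. In particular, all edges can be handled in time $\Ot(m/\eps)$, which answers a question of Dwaraknath, Karmarkar and Sidford.
\end{abstract}

\section{Introduction}

Several standard measures in network analysis treat a graph $G=(V,E)$ as a network of resistors. A prominent one is \emph{electrical closeness}~\cite{BF05},
\[
c^{el}(v):=\frac{n-1}{\sum_{s\in V}R(s,v)},
\]
where $R(\cdot,\cdot)$ is the effective resistance. Another is the Kirchhoff index, the sum of all pairwise resistances. Both are functions of $\diag(\Lp)$, where $L$ is the Laplacian of $G$.

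Computing $\Lp$ in full is out of reach on large inputs, so one settles for an error $\eps$. Since a Laplacian system can be solved in nearly-linear time, the main question is the price of accuracy. Random projections need about $\eps^{-2}$ systems~\cite{SS11}. Angriman et al.~\cite{APGM20} solve one system and then sample spanning trees. Their main theorem gives absolute error $\eps$ on unweighted graphs, with probability $1-\delta$, in time $O(m\operatorname{ecc}^3(u)\,\eps^{-2}\log(m/\delta))$, where $\operatorname{ecc}(u)$ is the eccentricity of a pivot vertex. The resistance algorithm of Chu et al.~\cite{Chu18} lowers the exponent of $1/\eps$ to $3/2$. With nearly-linear dependence on $m$, the exponent $1$ has been reached for expanders~\cite{DKS23}.

\paragraph{Contribution and Outline.}
We approximate $\diag(\Lp)$ with \emph{relative} error $\eps$ on general weighted graphs (Theorem~\ref{thm:main}), with two running times:
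\begin{enumerate}[(i)]
\item $\Ot(m+n/\eps)$, which improves the bound from~\cite{Chu18} at every density;
\item $\Ot(m\eps^{-2/3})$, which is better still when $m/n$ is well below $\eps^{-1/3}$.
\end{enumerate}
In the small-world setting of~\cite{APGM20}, both bounds also hold for absolute error. We further obtain data structures for the resistance between arbitrary vertices (Theorem~\ref{thm:pairs}). They give $\Ot(m/\eps)$ time for all edges of a general graph, which is posed as an open problem in~\cite{DKS23}.

The common ingredient is a random routing scheme. It expresses every resistance through polylogarithmically many entries of a matrix that is close to sparse. Section~\ref{sec:prelim} contains notation and earlier work, and Section~\ref{sec:alg} the algorithm. The longer proofs are in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Description and Notation}

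The input is a simple connected undirected graph $G$ with positive edge weights $w$ of ratio $n^{O(1)}$, and a number $\eps\in(0,1)$. We count arithmetic operations on reals. The notation $\Ot$ hides factors polylogarithmic in $n/\eps$, and \emph{whp} means with probability $1-n^{-c}$ for any desired constant $c$. We assume that $n$ is larger than a constant. We also assume $\eps\ge n^{-2}$. Otherwise $n$ linear solves give $\Lp$ in time $\Ot(mn)$, which is within all our bounds.

\paragraph{Graphs as electrical networks.}
For a weighted multigraph $H$ on $V$, the matrix $B_H$ has one row $\sqrt{h}\,(e_s-e_t)^T$ for each edge $\{s,t\}$ of weight $h$, and $L_H:=B_H^TB_H$. We write $B:=B_G$ and $L:=L_G$. A \emph{demand} is a vector $r\perp\one$, and its \emph{energy} is $r^T\Lp r$. The resistance $R(s,t)$ is the energy of $e_s-e_t$.

\paragraph{Tame matrices.}
We write $A_a$ for column $a$ of a matrix $A$, $|A|$ for its entrywise absolute value, and $\|\cdot\|$ for the Euclidean and spectral norms. Inequalities $\le$ between vectors or matrices are entrywise. A matrix is \emph{explicit} if its nonzero entries are stored in a dictionary. It is \emph{tame} if $\absn{A}=\Ot(1)$. Submatrices of tame matrices are tame, and so are their sums and products of two.

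A \emph{gauge} for an $N\times N$ matrix $A$ is a vector $g$ with
\[
g\ge\one,\qquad \|g\|^2\le 4N,\qquad |A|\,g\le\Ot(1)\,g,\qquad |A|^Tg\le\Ot(1)\,g .
\]
By the Schur test, a matrix that has a gauge is tame. Every $\Ot(1)$ in this paper is a bound known in advance, so the algorithms may use it. All dimensions are $n^{O(1)}$.

\paragraph{Tools.}
We use the following known results, where $1/\polylog n\le\gamma\le1/2$. The guarantees of the randomized algorithms hold whp.
\begin{enumerate}[(T1)]
\item \emph{Solver}~\cite{ST14}. For $\zeta\in(0,1/2)$ there is a symmetric linear operator between $(1-\zeta)\Lp$ and $(1+\zeta)\Lp$ in the Loewner order that can be built and applied in time $\Ot(m\log(1/\zeta))$.
\item \emph{Coarse estimates}~\cite{SS11,LXZ23}. In time $\Ot(m)$ one can compute $(1\pm\gamma)$-approximations of $\diag(\Lp)$ and of the resistances of all edges. In the same time one can compute a graph with $\Ot(n)$ edges whose Laplacian lies between $(1-\gamma)L$ and $(1+\gamma)L$.
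\item \emph{Schur complements}~\cite{DKPRS17}. For $W\subseteq V$, in time $\Ot(m)$ one can compute a graph on $W$ with $\Ot(|W|)$ edges whose Laplacian $S$ is within a factor $e^{\pm\gamma}$ of the Schur complement of $L$ onto $W$. Hence $S\preceq e^\gamma L$ (padding $S$ with zeros), and $r^TS^\dagger r$ is within a factor $e^{\pm\gamma}$ of $r^T\Lp r$ for all demands $r$ supported on $W$.
\item \emph{Expander decomposition}~\cite{SW19}. In time $\Ot(m)$ the vertices of an unweighted graph can be partitioned so that each part induces a subgraph of conductance at least $1/\polylog n$ and at most half of the edges run between parts.
\item \emph{Linear sketches.} Let $x,y$ be fixed vectors and $k\ge1$ an integer.
\begin{enumerate}[(a)]
\item There is a random matrix $\Phi$ with $\Ot(k)$ rows and $\Ot(1)$ nonzeros per column such that from $\Phi x$ one computes, in time $\Ot(k)$, a vector $\hat x$ with $\Ot(k)$ nonzeros and $\|\hat x-x\|_\infty\le\|x\|_1/k$~\cite{CCF04,LNNT16}.
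\item For $z$ with independent standard Cauchy entries, the median of $O(\log n)$ independent copies of $|\ip xz|$ is within a factor $\sqrt2$ of $\|x\|_1$~\cite{Ind06}.
\item A CountSketch matrix $\Psi$ has $k$ rows and, independently in each column, one random sign in a random row~\cite{CCF04}. Then $\ip{\Psi x}{\Psi y}$ has mean $\ip xy$ and variance at most $2\|x\|^2\|y\|^2/k$.
\end{enumerate}
\item \emph{Concentration}~\cite{Tro12}. Let $A_i$ be independent random matrices. If $0\preceq A_i\preceq S$ and $\sum\Ex A_i\preceq S$, then $\sum A_i\preceq O(\log n)S$ whp. If $\Ex A_i=0$, $\|A_i\|\le\sigma$, and $\sum\Ex A_iA_i^T$ and $\sum\Ex A_i^TA_i$ have norm at most $\sigma^2$, then $\|\sum A_i\|=O(\sigma\log n)$ whp. Both statements include the scalar case.
\end{enumerate}

We describe the algorithms as if linear solves were exact. Apart from one column of $\Lp$, they access a pseudoinverse only through matrices $A\Lp A^T$ with $A^TA\preceq\Ot(1)L$, where $L$ may also be a sparsifier. Substituting the fixed operator of (T1) changes such a matrix by $\Ot(\zeta)$ in norm. For $\zeta=n^{-c}$ with a large constant $c$, it thus remains tame, and every error bound below changes by a negligible amount.

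\subsection{Related Work}

\paragraph{Diagonal estimation.}
Following~\cite{APGM20}, the diagonal has been estimated by random projections~\cite{LXZ23} and by further sampling methods~\cite{Liao23}. The best worst-case bounds known to us come from algorithms for $t$ resistances, applied with $t=n-1$.

\paragraph{Effective resistances.}
Durfee et al.~\cite{DKPRS17} obtain time $\Ot(m+(n+t)\eps^{-2})$, and Chu et al.~\cite{Chu18} obtain $m^{1+o(1)}+(n+t)n^{o(1)}\eps^{-3/2}$. Jambulapati and Sidford~\cite{JS18} handle all pairs in time $\Ot(n^2/\eps)$. For expanders there are data structures with $\Ot(1)$ query time and preprocessing time $\Ot(m+n\eps^{-2})$~\cite{LS23} or $\Ot(m/\eps)$~\cite{DKS23}. Local algorithms treat one pair of an unweighted graph with absolute error~\cite{YLLW25,CWY26}. Among them, Cui, Wei and Yang~\cite{CWY26} reach $\eps^{-2/3}$, times a polynomial in the inverse spectral gap. For general graphs, Li and Yang~\cite{LY26} give a resistance estimator whose fine accuracy holds in aggregate over the edges, and they use it to count spanning trees.

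\paragraph{Techniques we build on.}
Schild, Rao and Srivastava~\cite{SRS18} proved that $B\Lp B^T$ is tame. The bound $2\ln n$ and its proof by heat kernels and entropy are due to Gurel-Gurevich, Nachmias and Sachdeva~\cite{GNS26}. Lemma~\ref{lem:loc} is their argument, with the observation that it applies to any graph dominated by $G$. Localization was used algorithmically in~\cite{LPY25}. Exploiting small $\ell_1$-norms of columns is the idea of~\cite{LS23,DKS23} for expanders. Computing a dominant part exactly and sketching the residual appears in~\cite{MMMW21,LY26}.

Our routing is in the spirit of random tree embeddings~\cite{FRT04}. It is steered by the resistance curvature of Devriendt and Lambiotte~\cite{DL22}. Section~\ref{sec:dense} centers vectors on expanders and separates large from small terms as in~\cite{JS18}, and its iteration is a form of iterative hard thresholding~\cite{BD09}.

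\section{Approximation Algorithm}\label{sec:alg}

\subsection{Overview}\label{sec:overview}

The algorithm has four steps. The first is the pivot reduction of~\cite{APGM20}, with a pivot chosen to preserve relative errors.
\begin{enumerate}
\item Use (T2) to find a vertex $u$ with $\Lp_{uu}\le2\min_v\Lp_{vv}$, and compute column $u$ of $\Lp$ with one solve. It remains to approximate $R(u,v)$ for all $v$, because
\begin{equation}\label{eq:pivot}
\Lp_{vv}=R(u,v)-\Lp_{uu}+2\Lp_{uv}.
\end{equation}
\item Sample $O(\log n)$ independent routings $(H,P)$ as in Lemma~\ref{lem:route}. Each satisfies, for every demand $r$,
\begin{equation}\label{eq:form}
r^T\Lp r=(Pr)^T\,\Gamma\,(Pr),\qquad\text{where }\Gamma:=B_H\Lp B_H^T .
\end{equation}
\item For each routing, approximate the entries of $\Gamma$ that occur in~\eqref{eq:form} for the demands $e_u-e_v$, with absolute error $\eps/\polylog n$. Use the faster of the methods in Sections~\ref{sec:sparse} and~\ref{sec:dense}.
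\item For each $v$, take the routing that minimizes $\|P(e_u-e_v)\|$. Evaluate~\eqref{eq:form} with the approximate entries and insert the result into~\eqref{eq:pivot}.
\end{enumerate}

\subsection{Effective Resistance Approximation by Random Routing}

The matrix $\Gamma$ is tame as soon as $H$ is spectrally dominated by $G$. The edges of $H$ need not be edges of $G$.

\begin{lemma}\label{lem:loc}
If $L_H\preceq\lambda L$, then $\absn{B_H\Lp B_H^T}\le2\lambda\ln n$.
\end{lemma}

We therefore want a dominated graph in which every demand can be routed along few edges and at low cost.

\begin{lemma}\label{lem:route}
In time $\Ot(m)$ one can sample a weighted multigraph $H$ on $V$ with $\Ot(n)$ edges, called \emph{links}, and an explicit matrix $P\in\mathbb R^{E(H)\times V}$. The following hold whp:
\begin{enumerate}[(i)]
\item $L_H\preceq\Ot(1)\,L$.
\item $B_H^TPr=r$ for every demand $r$.
\item The links are the nodes of a rooted forest of depth $\Ot(1)$. The support of each nonzero column of $P$ consists of one link and its ancestors.
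\end{enumerate}
Moreover, each fixed demand $r$ satisfies $\|Pr\|^2\le\Ot(1)\,r^T\Lp r$ with probability at least $0.99$.
\end{lemma}

To build $H$, we put a token on each vertex and let the tokens perform lazy coalescing random walks in the Schur complement onto the occupied vertices. A move from $s$ can raise the expected energy of a demand. To first order, it does so only if the expected degree of $s$ in a random spanning tree exceeds $2$. This degree is less than $2$ on average, so enough tokens can move safely.

Property~(ii) gives~\eqref{eq:form}. Properties~(i) and~(iii) say that $\Gamma$ is tame and that each resistance involves $\Ot(1)$ of its entries. Tame matrices have good sparse approximations, which can be found from few matrix-vector products.

\begin{lemma}\label{lem:recover}
Let $Z$ and $Y$ be tame $N\times N$ matrices. Suppose that $Z$ is symmetric and can be applied to a vector in time $\tau$, and that $Y$ is explicit. In time $\Ot(\nnz(Y)+k(N+\tau))$ one can compute whp a common gauge $g$ of $Z$ and $Y$, and an explicit matrix $U$ with $\Ot(Nk)$ nonzeros, such that
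\[
|U|\le|ZY|\qquad\text{and}\qquad |U-ZY|_{ca}\le\frac{g_c}{k\,g_a}\quad\text{for all }c,a .
\]
Every column of $U-ZY$ has norm $\Ot(k^{-1/2})$.
\end{lemma}

With $Z=\Gamma$ and $Y=I$, this already gives every entry of $\Gamma$ within $1/k$ in time $\Ot(mk)$. The next two subsections improve first the error and then the time.

\subsection{Entry Approximation on Sparse Graphs}\label{sec:sparse}

Call a link $b$ a \emph{partner} of a link $a$ if $b$ equals $a$, is an ancestor of $a$, or lies in the support of $Pe_u$. Every link has $\Ot(1)$ partners. Of any two links in the support of $P(e_u-e_v)$, one is a partner of the other.

\begin{proposition}\label{prop:sparse}
In time $\Ot(mk)$ one can approximate $\Gamma_{ab}$ for all links $a$ and all their partners $b$, whp with absolute error $\Ot(k^{-3/2})$.
\end{proposition}

The idea is to write $\Gamma_{ab}$ as an inner product of two electrical flows and to replace the flows by sparse approximations. These violate flow conservation, and a second, independent routing accounts for the violation exactly. What remains are inner products of vectors of norm $\Ot(k^{-1/2})$. A sketch with $k$ rows estimates them within $\Ot(k^{-3/2})$.

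\subsection{Entry Approximation on Dense Graphs}\label{sec:dense}

\begin{proposition}\label{prop:dense}
In time $\Ot(m+nk)$ one can build a data structure of size $\Ot(nk)$ that returns any entry of $\Gamma$ in time $\Ot(k)$, whp with absolute error $\Ot(1/k)$.
\end{proposition}

Here we cannot afford $k$ solves in $G$. We solve in a coarse sparsifier instead and correct for the difference by sampling. This gives the columns of a matrix containing $\Gamma$ with Euclidean error $\Ot(k^{-1/2})$. A stationary formula then squares the error, and the formula is evaluated by sampling at query time.

\subsection{Algorithm Analysis}

\begin{theorem}\label{thm:main}
Let $G$ be a connected undirected graph with $n$ vertices, $m$ edges and polynomially bounded positive weights, and let $0<\eps<1$. The algorithm of Section~\ref{sec:overview} computes whp a $(1\pm\eps)$-approximation of every entry of $\diag(\Lp)$ in time
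\[
\Ot\bigl(\min\{\,m\,\eps^{-2/3},\ m+n\,\eps^{-1}\}\bigr).
\]
\end{theorem}

\begin{proof}
Let $r=e_s-e_t$. By Lemma~\ref{lem:route}, whp one of the $O(\log n)$ routings has $\|Pr\|^2\le\Ot(1)R(s,t)$, and a union bound covers all pairs $s,t$. The vector $Pr$ has $\Ot(1)$ nonzeros. So if the entries of $\Gamma$ have error at most $\eps'$, the error in~\eqref{eq:form} for the best routing is at most
\begin{equation}\label{eq:rel}
\eps'\|Pr\|_1^2\le\Ot(\eps')\,\|Pr\|^2\le\Ot(\eps')\,R(s,t).
\end{equation}
The choice of the pivot gives $R(u,v)\le2(\Lp_{uu}+\Lp_{vv})\le6\Lp_{vv}$. Hence $\eps'=\eps/\polylog n$ suffices for relative error $\eps$ in~\eqref{eq:pivot}. The solver error in column $u$ is $O(\zeta\Lp_{vv})$ at entry $v$ and is negligible.

Steps 1, 2 and 4 take time $\Ot(m)$. Step 3 needs $\Ot(n)$ entries. It takes time $\Ot(m\eps^{-2/3})$ by Proposition~\ref{prop:sparse} with $k=\Ot(\eps^{-2/3})$, or time $\Ot(m+n/\eps)$ by Proposition~\ref{prop:dense} with $k=\Ot(1/\eps)$.
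\end{proof}

\subsection{Generalizations}

\paragraph{Absolute error and centrality measures.}
In an unweighted graph, convexity of the energy gives $\Lp_{vv}\le\frac1n\sum_sR(s,v)\le\diam(G)$. In any graph, $\sum_sR(s,v)=n\Lp_{vv}+\tr(\Lp)$, and the Kirchhoff index equals $n\tr(\Lp)$. All terms here are nonnegative, so Theorem~\ref{thm:main} yields the following.

\begin{corollary}
The electrical closeness of all vertices and the Kirchhoff index can be $(1\pm\eps)$-approximated whp in the time of Theorem~\ref{thm:main}. If $G$ is unweighted, $\diag(\Lp)$ can be approximated whp with absolute error $\eps$ in time
\[
\Ot\bigl(\min\{m\,(\diam(G)/\eps)^{2/3},\ m+n\diam(G)/\eps\}\bigr).
\]
\end{corollary}

\paragraph{Arbitrary vertex pairs.}
\begin{theorem}\label{thm:pairs}
Let $G$ and $\eps$ be as in Theorem~\ref{thm:main}. There are data structures of size $\Ot(n/\eps)$ that return whp a $(1\pm\eps)$-approximation of the resistance between any two given vertices, with
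\begin{enumerate}[(a)]
\item preprocessing time $\Ot(m+n/\eps)$ and query time $\Ot(1/\eps)$, or
\item preprocessing time $\Ot(m/\eps)$ and query time $\Ot(1)$.
\end{enumerate}
In particular, $t$ given pairs can be handled in time $\Ot(m+(n+t)/\eps)$.
\end{theorem}

\begin{proof}
Inequality~\eqref{eq:rel} holds for all pairs, so it suffices to provide entries of $\Gamma$ with error $\eps/\polylog n$. For (a), use Proposition~\ref{prop:dense}. For (b), apply Lemma~\ref{lem:recover} with $Z=\Gamma$ and $Y=I$. Since $\Gamma$ is symmetric, we may return $U_{ab}$ if $g_a\le g_b$ and $U_{ba}$ otherwise. The error is at most $1/k$.
\end{proof}

\section{Conclusions}

The diagonal of $\Lp$ can be approximated on general graphs in time $\Ot(m+n/\eps)$, and on sparse graphs the dependence on $1/\eps$ is even sublinear. The results are asymptotic. The hidden logarithmic factors are large and we have not implemented the algorithms, so the method of~\cite{APGM20} may well remain preferable at moderate accuracy. We do not prove a matching lower bound. We also leave open whether the exponent $2/3$ can be reached for arbitrary lists of vertex pairs.

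\begin{thebibliography}{99}\small
\bibitem{APGM20} E.~Angriman, M.~Predari, A.~van der Grinten, H.~Meyerhenke. Approximation of the diagonal of a Laplacian's pseudoinverse for complex network analysis. ESA 2020. arXiv:2006.13679.
\bibitem{BD09} T.~Blumensath, M.~Davies. Iterative hard thresholding for compressed sensing. \emph{Appl. Comput. Harmon. Anal.} 27, 2009.
\bibitem{BF05} U.~Brandes, D.~Fleischer. Centrality measures based on current flow. STACS 2005.
\bibitem{CCF04} M.~Charikar, K.~Chen, M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoret. Comput. Sci.} 312, 2004.
\bibitem{Chu18} T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, J.~Wang. Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. FOCS 2018. arXiv:1805.12051.
\bibitem{CWY26} G.~Cui, Z.~Wei, M.~Yang. Revisiting local push: faster algorithms and optimal query complexity for PageRank and effective resistance. arXiv:2609.12076.
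\bibitem{DL22} K.~Devriendt, R.~Lambiotte. Discrete curvature on graphs from the effective resistance. \emph{J. Phys. Complexity} 3, 2022.
\bibitem{DKPRS17} D.~Durfee, R.~Kyng, J.~Peebles, A.~B.~Rao, S.~Sachdeva. Sampling random spanning trees faster than matrix multiplication. STOC 2017. arXiv:1611.07451.
\bibitem{DKS23} R.~V.~Dwaraknath, I.~Karmarkar, A.~Sidford. Towards optimal effective resistance estimation. NeurIPS 2023. arXiv:2306.14820.
\bibitem{FRT04} J.~Fakcharoenphol, S.~Rao, K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.} 69, 2004.
\bibitem{GNS26} O.~Gurel-Gurevich, A.~Nachmias, S.~Sachdeva. A tight bound on localization of electrical flows. Preprint, 2026.
\bibitem{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM} 53, 2006.
\bibitem{JS18} A.~Jambulapati, A.~Sidford. Efficient $\Ot(n/\eps)$ spectral sketches for the Laplacian and its pseudoinverse. SODA 2018. arXiv:1711.00571.
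\bibitem{LNNT16} K.~G.~Larsen, J.~Nelson, H.~L.~Nguyen, M.~Thorup. Heavy hitters via cluster-preserving clustering. FOCS 2016.
\bibitem{LS23} L.~Li, S.~Sachdeva. A new approach to estimating effective resistances and counting spanning trees in expander graphs. SODA 2023. arXiv:2211.01468.
\bibitem{LY26} R.-H.~Li, Y.~Yang. An $m+n^{3/2}$ algorithm for counting spanning trees by $\ell_1$-regularized resistance. arXiv:2609.03574.
\bibitem{Liao23} M.~Liao, R.-H.~Li, Q.~Dai, H.~Chen, G.~Wang. Scalable algorithms for Laplacian pseudo-inverse computation. arXiv:2311.10290.
\bibitem{LPY25} Y.~P.~Liu, R.~Peng, J.~Yang. Approximate spanning tree counting from uncorrelated edge sets. Preprint, 2025.
\bibitem{LXZ23} Z.~Lu, W.~Xu, Z.~Zhang. Diagonal of pseudoinverse of graph Laplacian: fast estimation and exact results. arXiv:2310.05527.
\bibitem{MMMW21} R.~A.~Meyer, C.~Musco, C.~Musco, D.~P.~Woodruff. Hutch++: optimal stochastic trace estimation. SOSA 2021.
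\bibitem{SW19} T.~Saranurak, D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. SODA 2019.
\bibitem{SRS18} A.~Schild, S.~Rao, N.~Srivastava. Localization of electrical flows. SODA 2018.
\bibitem{SS11} D.~A.~Spielman, N.~Srivastava. Graph sparsification by effective resistances. \emph{SIAM J. Comput.} 40, 2011.
\bibitem{ST14} D.~A.~Spielman, S.-H.~Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. \emph{SIAM J. Matrix Anal. Appl.} 35, 2014.
\bibitem{Tro12} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 2012.
\bibitem{YLLW25} Y.~Yang, R.-H.~Li, M.~Liao, G.~Wang. Improved algorithms for effective resistance computation on graphs. COLT 2025.
\end{thebibliography}

\appendix
\section{Algorithmic Details and Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:loc}}

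By scaling $H$, assume $\lambda=1$. Put $\Gamma=B_H\Lp B_H^T$. It suffices to show $y^T|\Gamma|y\le2\|y\|^2\ln n$ for all $y\ge0$.

Let $\mu$ be a positive vector on $V$ with $\mu_v\ge\sum_{e\ni v}y_e^2$, and let $D=\diag(\mu)$. The heat kernel $p_t:=\exp(-tD^{-1}L)D^{-1}$ is symmetric, has positive entries for $t>0$, and satisfies $p_{2t}=p_tDp_t$. Diagonalizing $D^{-1/2}LD^{-1/2}$ shows that, for demands $r$ and $r'$,
\[
r^T\Lp r'=\int_0^\infty r^Tp_tr'\,dt=2\sum_z\mu_z\int_0^\infty(r^Tp_te_z)(r'^Tp_te_z)\,dt .
\]
Therefore
\begin{equation}\label{eq:heat}
y^T|\Gamma|y\le2\sum_z\mu_z\int_0^\infty\bigl(y^T|B_Hp_te_z|\bigr)^2dt .
\end{equation}

Fix $z$ and write $q=p_te_z$. Then $\sum_v\mu_vq_v=1$ and $D\dot q=-Lq$. On each edge $\{v,v'\}$ of $H$, factor $q_v-q_{v'}=(\sqrt{q_v}+\sqrt{q_{v'}})(\sqrt{q_v}-\sqrt{q_{v'}})$. The Cauchy--Schwarz inequality gives
\[
\bigl(y^T|B_Hq|\bigr)^2\le\Bigl(2\sum_{e=\{v,v'\}}y_e^2(q_v+q_{v'})\Bigr)\,\sqrt q^{\,T}L_H\sqrt q\ \le\ 2\sqrt q^{\,T}L\sqrt q .
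\]
Since $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$ for $a,b>0$, we have
\[
-\frac{d}{dt}\sum_v\mu_vq_v\ln q_v=(\ln q)^TLq\ge4\sqrt q^{\,T}L\sqrt q .
\]
The sum on the left equals $-\ln\mu_z$ at $t=0$ and tends to $-\ln\|\mu\|_1$. So the integral in~\eqref{eq:heat} is at most $\frac12\ln(\|\mu\|_1/\mu_z)$, and
\[
y^T|\Gamma|y\le\sum_z\mu_z\ln\frac{\|\mu\|_1}{\mu_z}\le\|\mu\|_1\ln n .
\]
We can take $\|\mu\|_1$ arbitrarily close to $2\|y\|^2$, which proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:route}}

\paragraph{Construction.}
Let $\eta=1/\lceil\log_2n\rceil$ and $\gamma=\eta^4$. Put a token on every vertex. We run at most $\ell=\lceil c\eta^{-4}\rceil$ rounds, for a large constant $c$, and stop when all tokens share one vertex.

Let $W_i$ be the set of occupied vertices before round $i$. Compute an approximate Schur complement $S$ onto $W_i$ by (T3). Denote its edge weights by $\omega_{sa}$, its weighted degrees by $d_s$, and its resistances by $R_S$. By (T2), compute estimates $R_S\le\tilde R\le(1+\gamma)R_S$ on its edges. Define
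\[
\kappa_s=\sum_a\omega_{sa}R_S(s,a),\qquad
\tilde\kappa_s=\sum_a\frac{\omega_{sa}\tilde R(s,a)}{1+\gamma},\qquad
\theta_s=\begin{cases}\eta^2&\text{if }\tilde\kappa_s\le2,\\ \eta^3&\text{if }2<\tilde\kappa_s\le2+\eta,\\ 0&\text{otherwise.}\end{cases}
\]
Thus $\tilde\kappa_s\le\kappa_s\le(1+\gamma)\tilde\kappa_s$.

Independently, each $s\in W_i$ \emph{moves} with probability $\theta_s$. A moving vertex picks a neighbor $a$ with probability $\omega_{sa}/d_s$, and we add a link from $s$ to $a$ of weight $h=1/\tilde R(s,a)$. All tokens that were on $s$ at the start of the round cross this link. We set $P_{(s,a),v}=h^{-1/2}$ if the token of $v$ crosses the link, and $0$ otherwise.

Each round takes time $\Ot(m)$. The subroutines all succeed whp. In the expectations below, we stop the process at the first failure and set all later quantities to zero.

\paragraph{Coalescence.}
Let $|W_i|\ge2$, and let $f_0,f_1,f_2$ be the fractions of $W_i$ in the three cases of $\theta_s$. Foster's theorem gives $\sum_s\kappa_s=2(|W_i|-1)$. Hence $2\ge2f_1+(2+\eta)f_2$, that is, $f_0\ge\eta f_2/2$. The average of $\theta_s$ is therefore
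\[
\eta^2f_0+\eta^3f_1\ge\eta^2\bigl(f_0/2+\eta f_2/4+\eta f_1\bigr)\ge\eta^3/4 .
\]
The number of occupied vertices drops by at least the number of moving vertices whose target does not move. A vertex $s$ is of this kind with probability at least $\theta_s(1-\eta^2)\ge\theta_s/2$. So each round multiplies the expectation of $|W_i|-1$ by at most $1-\eta^3/8$.

After $\ell$ rounds, all tokens are whp on one vertex $o$. Then $B_H^TPe_v=e_v-e_o$, which proves (ii). Tokens that have met never separate. Define the parent of a link to be the next link that its tokens cross. This gives (iii).

\paragraph{Domination.}
A link from $s$ to $a$ has $hR_S(s,a)\le1$, so its Laplacian is $\preceq S$. Also $h\le1/R_S(s,a)\le d_s$. The expected Laplacian of all links of one round is thus
\[
\preceq\ \sum_s\sum_a\omega_{sa}(e_s-e_a)(e_s-e_a)^T=2S .
\]
By (T6), their actual Laplacian is whp $\preceq O(\log n)S\preceq O(\log n)L$. Summing over the rounds proves (i).

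\paragraph{Energy.}
Fix a demand $r$ and let the token of $v$ carry the charge $r_v$. Let $x$ and $x'$ be the vectors of total charge per vertex before and after a round. We condition on everything that precedes the moves of this round. Since $S\preceq2\diag(d)$,
\begin{equation}\label{eq:deg}
\sum_s\frac{x_s^2}{d_s}=2\max_z\bigl(2x^Tz-2z^T\diag(d)z\bigr)\le2\max_z\bigl(2x^Tz-z^TSz\bigr)=2x^TS^\dagger x .
\end{equation}

Put $y_s=\theta_sx_s/d_s$. Then $\Ex x'=x-Sy$. The difference $x'-x$ is a sum of independent terms, one for each $s$. The term of $s$ has expected energy $\theta_s\kappa_sx_s^2/d_s$ in $S$, and this bounds its variance. Using $y^TSy\le2\sum_sd_sy_s^2$, we get
\begin{align*}
\Ex\,x'^TS^\dagger x'&\le x^TS^\dagger x-2y^Tx+y^TSy+\sum_s\theta_s\kappa_s\frac{x_s^2}{d_s}\\
&\le x^TS^\dagger x+\sum_s\theta_s(\kappa_s-2+2\theta_s)\frac{x_s^2}{d_s}.
\end{align*}
In each of the three cases, $\theta_s(\kappa_s-2+2\theta_s)\le6\eta^4$. Together with~\eqref{eq:deg} and (T3), this yields
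\[
\Ex\,x'^T\Lp x'\le(1+O(\eta^4))\,x^T\Lp x .
\]
There are $O(\eta^{-4})$ rounds, so the expected energy is $O(r^T\Lp r)$ in every round.

The links of one round contribute $\sum_{s\text{ moves}}x_s^2\tilde R(s,a)$ to $\|Pr\|^2$. The expectation of this sum is at most $(1+\gamma)\sum_s\theta_s\kappa_sx_s^2/d_s$, which is $O(x^T\Lp x)$ by~\eqref{eq:deg}. Hence $\Ex\|Pr\|^2=O(\ell)\,r^T\Lp r$, and Markov's inequality finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:recover}}

We first show how to find gauges.

\begin{lemma}\label{lem:gauge}
Let $A'$ and $A''$ be tame $N\times N$ matrices, each of them either explicit, or symmetric and available through products with vectors. A common gauge can be computed whp with $\Ot(1)$ such products and $\Ot(1)$ passes over the explicit entries.
\end{lemma}

\begin{proof}
Let $A=|A'|+|A'|^T+|A''|+|A''|^T$ and $\|A\|\le\alpha=\Ot(1)$. For $y\ge0$ we can compute a vector between $Ay$ and $2Ay$. For explicit matrices this is direct. For a symmetric $A'$, the entries of $|A'|y$ are the $\ell_1$-norms of the rows of $A'\diag(y)$, so (T5b) applies.

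Starting from $y_0=\one$, compute $y_{i+1}$ between $Ay_i/(4\alpha)$ and $Ay_i/(2\alpha)$. Then $\|y_i\|\le2^{-i}\sqrt N$. Let $j=\lceil\log_2N\rceil$, so that $y_{j+1}\le y_0$, and put $g=y_0+\dots+y_j$. Then $g\ge\one$, $\|g\|\le2\sqrt N$, and $Ag\le4\alpha(y_1+\dots+y_{j+1})\le4\alpha g$.
\end{proof}

Let $g$ be a common gauge of $Z$ and $Y$. It is also a gauge of $A:=ZY$. So row $c$ of $A\diag(g)$ has $\ell_1$-norm at most $\beta g_c$, with $\beta=\Ot(1)$.

Take $\Phi$ from (T5a) with parameter $\lceil2\beta k\rceil$. Compute $Z\,(Y\diag(g)\Phi^T)$ using $\Ot(k)$ products with $Z$. Decoding its row $c$ gives row $c$ of $A\diag(g)$ with error at most $g_c/(2k)$ in each coordinate. Move every decoded value towards zero by $g_c/(2k)$, stopping at zero, and divide column $a$ by $g_a$. Call the result $U$.

Each $U_{ca}$ lies between $0$ and $A_{ca}$, and it is within $g_c/(kg_a)$ of $A_{ca}$. Consequently,
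\[
\|U_a-A_a\|^2\le\sum_c|A_{ca}|\frac{g_c}{kg_a}=\Ot(1/k).
\]
This proves Lemma~\ref{lem:recover}.\qed

\subsection{Proof of Proposition~\ref{prop:sparse}}

\paragraph{Sparse flows.}
Let $\chi_a$ be column $a$ of $B_H^T$, and let $F:=B\Lp B_H^T$. Then $B^TF_a=\chi_a$ and $\Gamma=F^TF$. The matrix $F$ is a block of $B_J\Lp B_J^T$, where $J$ is the union of $G$ and $H$. That matrix is tame by Lemma~\ref{lem:loc}. Lemma~\ref{lem:recover} with $Y=I$ therefore gives, in time $\Ot(mk)$, an explicit $\hat F$ with $\Ot(mk)$ nonzeros such that all columns of $\Delta:=F-\hat F$ have norm $\Ot(k^{-1/2})$.

\paragraph{Routing the residuals.}
The demand that $\hat F_a$ fails to route is
\[
r_a:=\chi_a-B^T\hat F_a=B^T\Delta_a .
\]
Since $B\Lp B^T$ is an orthogonal projection, $r_a^T\Lp r_a\le\|\Delta_a\|^2=\Ot(1/k)$.

Now sample a fresh routing $(H',P')$ and put $\rho_a:=P'r_a$. This vector can be computed in time $\Ot(1+\nnz(\hat F_a))$. The routing is independent of $r_a$, so $\|\rho_a\|=\Ot(k^{-1/2})$ with probability at least $0.99$.

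Let $Q:=B_{H'}\Lp B_H^T$. Applying Lemmas~\ref{lem:loc} and~\ref{lem:recover} to the union of $H$ and $H'$ gives an explicit $\hat Q$ with $\Ot(nk)$ nonzeros such that all columns of $Q-\hat Q$ have norm $\Ot(k^{-1/2})$.

\paragraph{An exact identity.}
Because $r_a=B_{H'}^T\rho_a$, we have $\ip{\Delta_a}{F_b}=r_a^T\Lp\chi_b=\ip{\rho_a}{Q_b}$. We insert this into
\[
\ip{F_a}{F_b}=\ip{\hat F_a}{\hat F_b}+\ip{\Delta_a}{F_b}+\ip{F_a}{\Delta_b}-\ip{\Delta_a}{\Delta_b}
\]
and obtain
\begin{align}
\Gamma_{ab}={}&\ip{\hat F_a}{\hat F_b}+\ip{\rho_a}{\hat Q_b}+\ip{\hat Q_a}{\rho_b}\label{eq:exact}\\
&+\ip{\rho_a}{Q_b-\hat Q_b}+\ip{Q_a-\hat Q_a}{\rho_b}-\ip{\Delta_a}{\Delta_b}.\label{eq:small}
\end{align}

\paragraph{Evaluation.}
We compute the terms in~\eqref{eq:exact} exactly. For this we scan the nonzeros of $\hat F_a$, $\rho_a$ and $\hat Q_a$ and look up the matching entries for $b$. Every $a$ has $\Ot(1)$ partners, so the total time is $\Ot(mk)$.

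For~\eqref{eq:small}, draw CountSketch matrices $\Psi$ and $\Psi'$ with $k$ rows. The products $\Psi F$ and $\Psi'Q$ take $k$ solves each. The products $\Psi\hat F$, $\Psi'\hat Q$ and $\Psi'\rho_a$ take one pass over the nonzeros. By linearity, we now have sketches of all vectors in~\eqref{eq:small}, and each inner product can be estimated in time $O(k)$.

With probability at least $0.98$, all these vectors have norm $\Ot(k^{-1/2})$. In that case each estimate has variance $\Ot(k^{-3})$ by (T5c). By Chebyshev's inequality, the error for a given pair $(a,b)$ is $\Ot(k^{-3/2})$ with probability at least $0.9$. We repeat everything after the computation of $\hat F$ independently $O(\log n)$ times and return the medians.\qed

\subsection{Proof of Proposition~\ref{prop:dense}}

We may assume that $k\ge2$ is a power of two. We need three lemmas on $N\times N$ matrices. In the first two, we compute a common gauge $g$ of the two input matrices by Lemma~\ref{lem:gauge}. We then divide the inputs by $\Ot(1)$, so that the gauge inequalities hold with factor $1$. Undoing this scaling costs a factor $\Ot(1)$ in the error. For an input $X$, put $x_{ca}:=|X_{ca}|\,g_a/g_c$. The gauge inequalities then read
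\begin{equation}\label{eq:marg}
\sum_ax_{ca}\le1,\qquad\sum_cx_{ca}\,g_c^2\le g_a^2 .
\end{equation}

\begin{lemma}\label{lem:inner}
Let $X$ and $Y$ be explicit and tame. After preprocessing in time $\Ot(\nnz(X)+\nnz(Y)+Nk)$, any entry of $X^TY$ can be estimated in time $\Ot(k)$, whp with error $\Ot(1/k)$.
\end{lemma}

\begin{proof}
Define $y_{cb}$ from $Y$ in the same way as $x_{ca}$ from $X$. Call the term $X_{ca}Y_{cb}$ \emph{heavy} if $x_{ca}y_{cb}\ge1/k$. By~\eqref{eq:marg}, there are at most $k$ heavy terms for each $c$. We list them after sorting the rows, and store their sum for each pair $(a,b)$ that occurs.

For a query $(a,b)$, put $q_c=x_{ca}g_c^2/g_a^2$ and $q_c'=y_{cb}g_c^2/g_b^2$. Each of these sums to at most $1$ over $c$. Using stored prefix sums, draw $c$ with probability $\bar q_c=(q_c+q_c')/2$. Output $X_{ca}Y_{cb}/\bar q_c$ if this term is not heavy. Output $0$ if it is heavy or if nothing was drawn.

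The mean of the output is the sum of the terms that are not heavy. Since
\[
|X_{ca}Y_{cb}|=\sqrt{x_{ca}y_{cb}}\,\sqrt{q_cq_c'}\le\sqrt{x_{ca}y_{cb}}\;\bar q_c ,
\]
the output has absolute value at most $k^{-1/2}$. By Hoeffding's inequality, the average of $O(k\log n)$ draws has error at most $1/k$ whp.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $K$ and $X$ be explicit and tame, with $K$ symmetric. In time $\Ot(\nnz(K)+\nnz(X)+Nk)$ one can compute whp:
\begin{enumerate}[(a)]
\item an explicit tame matrix with $\Ot(Nk)$ nonzeros whose columns are within distance $\Ot(k^{-1/2})$ of those of $KX$;
\item $O(\log k)$ pairs $(A,A')$ of explicit tame matrices, each with at most $\nnz(X)+\Ot(Nk)$ nonzeros, such that the sum of the products $A^TA'$ is entrywise within $\Ot(1/k)$ of $X^TKX$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i<\log_2k$, let $X^{(i)}$ keep the entries of $X$ with $2^{-i-1}<x_{ca}\le2^{-i}$. Let $X^{(\infty)}$ keep those with $x_{ca}\le1/k$. By~\eqref{eq:marg}, each row of $X^{(i)}$ has at most $2^{i+1}$ nonzeros, and
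\begin{equation}\label{eq:levels}
\|X^{(i)}_a\|^2\le2^{-i},\qquad\|X^{(\infty)}_a\|^2\le1/k .
\end{equation}
Put $f_{dc}:=g_d|K_{dc}|g_c$, so that $\sum_df_{dc}\le g_c^2$ and $\sum_cf_{dc}\le g_d^2$. For finite $i$, form $K^{(i)}$ by keeping each nonzero entry of $K$ independently with probability
\[
p_{dc}=\min\{1,\,k2^{-i}f_{dc}\}
\]
and dividing it by $p_{dc}$. Only the entries with $f_{dc}<2^i/k$ are random.

For a random entry, $f_{dc}/p_{dc}=2^i/k\le1$. Since $g\ge\one$, the scalar case of (T6) shows that whp $g$ is a gauge of $K^{(i)}$, and that column $c$ of $K^{(i)}$ has $\Ot(k2^{-i}g_c^2)$ nonzeros. So $K^{(i)}X^{(i)}$ is tame and can be computed in time
\[
\sum_c\Ot(k2^{-i}g_c^2)\,2^{i+1}=\Ot(Nk).
\]

\emph{Part (a).} The entries of $K^{(i)}-K$ are independent, have mean zero, and are bounded by $2^i/k$. Entry $(d,c)$ has variance at most $2^if_{dc}/(kg_c^2g_d^2)$. These variances sum to at most $2^i/k$ in each row and each column. By (T6), $\|K^{(i)}-K\|=\Ot(\sqrt{2^i/k})$ whp. With~\eqref{eq:levels}, the matrix $\sum_{i<\infty}K^{(i)}X^{(i)}$ has the required accuracy.

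\emph{Part (b).} Let $X^{(\ge i)}$ and $X^{(>i)}$ be the sums of the indicated levels, including level $\infty$. Since $K$ is symmetric,
\[
X^TKX=\sum_{i<\infty}\Bigl[(X^{(\ge i)})^TKX^{(i)}+(KX^{(i)})^TX^{(>i)}\Bigr]+(X^{(\infty)})^TKX^{(\infty)} .
\]
We drop the last term and replace each $KX^{(i)}$ by $K^{(i)}X^{(i)}$. To bound the error, note that
\[
|X_{db}K_{dc}X_{ca}|=\frac{x_{db}\,f_{dc}\,x_{ca}}{g_ag_b}.
\]
In the dropped term we have $x_{db}\le1/k$. Its entry $(b,a)$ is thus at most $\sum_cx_{ca}g_c^2/(kg_ag_b)\le g_a/(kg_b)$ in absolute value. By symmetry it is also at most $g_b/(kg_a)$, and hence at most $1/k$.

Now let $X'$ be $X^{(\ge i)}$ or $X^{(>i)}$. Entry $(b,a)$ of $X'^T(K^{(i)}-K)X^{(i)}$ is a sum of independent terms of mean zero. They are indexed by pairs $(d,c)$ with $f_{dc}<2^i/k$ and $x_{db},x_{ca}\le2^{-i}$. Each term is bounded by $4^{-i}\cdot2^i/k\le1/k$. The total variance is at most
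\[
\sum_{d,c}\frac{x_{db}^2\,x_{ca}^2\,f_{dc}\,2^i}{k\,g_a^2g_b^2}\le\frac1{k^2}\cdot\frac{\sum_dx_{db}}{g_b^2}\cdot\frac{\sum_cx_{ca}}{g_a^2}\le\frac1{k^2},
\]
by~\eqref{eq:marg} and $g\ge\one$. So the entry is $\Ot(1/k)$ whp, by (T6).
\end{proof}

Repeated multiplication would let the tameness bounds grow. The next lemma resets them, without access to the target matrix $T$.

\begin{lemma}\label{lem:trim}
Let $\absn{T}\le\alpha$ and $0<\delta\le\alpha$. Let $U$ be explicit, with $\|U_a-T_a\|\le\delta$ for all $a$. Given $U$, $\alpha$ and $\delta$, one can delete entries of $U$ in time $\Ot(N+\nnz(U))$ so that the result $X$ satisfies
\[
\|X_a-T_a\|\le5\delta\quad\text{for all }a,\qquad\absn{X}\le6\alpha\sqrt{1+\log_2N}.
\]
\end{lemma}

\begin{proof}
Let $j=\lceil\alpha^2/\delta^2\rceil\le2\alpha^2/\delta^2$. We work in rounds. Let $J$ be the set of columns not yet accepted, and restrict $U$ and $T$ to these columns. Let $U'$ keep the $j$ entries of largest absolute value in each row of $U$, and let $\xi_c$ be the $\ell_1$-norm of row $c$ of $U'$.

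The vector of $\ell_1$-norms of the rows of $T$ has Euclidean norm at most $\alpha\sqrt{|J|}$. Deleting the $j$ largest entries of a vector $z$ leaves a vector of norm at most $\|z\|_1/\sqrt j$. So $T$ is within Frobenius distance $\alpha\sqrt{|J|/j}\le\delta\sqrt{|J|}$ of a matrix with at most $j$ nonzeros per row. Among such matrices $U'$ is closest to $U$, and hence
\[
\|U-U'\|_F\le2\delta\sqrt{|J|}.
\]
Moreover, $\xi_c\le\|T_{c,\cdot}\|_1+\sqrt j\,\|(U-T)_{c,\cdot}\|$, so
\[
\|\xi\|\le(\alpha+\delta\sqrt j)\sqrt{|J|}\le3\alpha\sqrt{|J|}.
\]

Accept column $a$, and set $X_a=U_a'$, if $\|U_a-U_a'\|\le4\delta$ and $\sum_c|U_{ca}'|\xi_c\le36\alpha^2$. We have $\sum_{a,c}|U_{ca}'|\xi_c=\|\xi\|^2$. By Markov's inequality, each of the two tests fails for at most a quarter of $J$. So there are at most $1+\log_2N$ rounds.

For a vector $z$ supported on the columns accepted in one round, the Cauchy--Schwarz inequality gives
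\[
\bigl\|\,|U'|z\bigr\|^2\le\sum_c\xi_c\sum_a|U'_{ca}|z_a^2\le36\alpha^2\|z\|^2 .
\]
The squared norm of $|X|$ is at most the sum of the squared norms of these column blocks.
\end{proof}

We can now prove the proposition.

\paragraph{Coordinates.}
Group the edges of $G$ into $O(\log n)$ classes, in each of which the weights differ by at most a factor $2$. Apply (T4) to each class, and repeat on the edges between parts. This splits $E$ into subgraphs $G_j$ of conductance at least $1/\polylog n$, whose vertex sets $V_j$ satisfy $\sum_j|V_j|=\Ot(n)$.

Let $L_j$, $D_j$ and $\pi_j$ be the Laplacian, the degree matrix and the stationary distribution of $G_j$. Define
\[
C_j:=D_j^{1/2}(I-\one\pi_j^T),\qquad M_j:=D_j^{-1/2}L_jD_j^{-1/2},
\]
where $C_j$ is padded with zero columns outside $V_j$. Let $C$ be the matrix obtained by stacking all $C_j$ and $B_H$. It has $N=\Ot(n)$ rows. Let $M$ be block diagonal, with the blocks $M_j$ and a zero block for the links. Then $L=C^TMC$, and $\Gamma$ is a principal submatrix of
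\[
T:=C\Lp C^T .
\]

The matrix $C_j^TC_j$ is the Laplacian of the complete graph $G_j^*$ on $V_j$ with weights $(D_j)_{vv}\pi_j(v')$. By Cheeger's inequality, it is $\preceq\Ot(1)L_j$. Furthermore, $C_j=\Lambda_jB_{G_j^*}$, where row $v$ of $\Lambda_j$ has the entry $\pm\sqrt{\pi_j(v')}$ at each edge $\{v,v'\}$. The rows of $\Lambda_j$ have norm at most $1$ and its columns have two nonzeros, so $\absn{\Lambda_j}\le\sqrt2$. Lemma~\ref{lem:loc}, applied to the union of $H$ and all $G_j^*$, now shows that $T$ is tame.

\paragraph{Preconditioner.}
By (T2), replace each $L_j$ by a $(1\pm\gamma)$-sparsifier $\tilde L_j$. Let $\tilde L=\sum_j\tilde L_j$, and let $\tilde M$ be defined like $M$, with blocks $D_j^{-1/2}\tilde L_jD_j^{-1/2}$. Then $\tilde L=C^T\tilde MC$. Put
\[
Z:=C\tilde L^\dagger C^T,\qquad K:=\tilde M-M .
\]
For $\gamma\le1/2$ we have $L\preceq2\tilde L$. So the argument above shows that $Z$ is tame, with a bound that does not depend on $\gamma$.

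The matrix $K$ is explicit and symmetric, with $\Ot(m)$ nonzeros. It is tame because $\absn{M}\le2$ and $\absn{\tilde M}\le2(1+\gamma)$. Since $\|K\|\le2\gamma$, we can fix $\gamma=1/\polylog n$ such that $\|Z\|\,\|K\|\le1/20$.

A product with $Z$ takes time $\Ot(n)$, as $\tilde L$ has $\Ot(n)$ edges and each $C_j$ is diagonal plus rank one. Finally, the identity $\Lp=\tilde L^\dagger+\tilde L^\dagger(\tilde L-L)\Lp$ gives
\begin{equation}\label{eq:fix}
T=ZY^*,\qquad\text{where }Y^*:=I+KT .
\end{equation}

\paragraph{Iteration.}
Let $\absn{T}\le\alpha=\Ot(1)$. We maintain an explicit matrix $X$ with $\Ot(Nk)$ nonzeros and a number $\delta$ such that
\[
\absn{X}\le6\alpha\sqrt{1+\log_2N}\qquad\text{and}\qquad\|X_a-T_a\|\le\delta\ \text{ for all }a .
\]
Initially $X=0$ and $\delta=\alpha$. One iteration has three steps.
\begin{enumerate}
\item Let $Y$ be $I$ plus the approximation of $KX$ from Lemma~\ref{lem:sample}(a). Then $Y$ is tame, and its columns are within $\|K\|\delta+\Ot(k^{-1/2})$ of those of $Y^*$.
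\item Let $U$ be the approximation of $ZY$ from Lemma~\ref{lem:recover}. By~\eqref{eq:fix}, its columns are within $\delta/20+\sigma$ of those of $T$, where $\sigma=\Ot(k^{-1/2})$. The same bound $\sigma\ge k^{-1/2}$ is valid in all iterations, because the bound on $\absn{X}$ does not change.
\item If $\delta<20\sigma$, stop. Otherwise the columns of $U$ are within $\delta/10$ of those of $T$. Replace $X$ by the output of Lemma~\ref{lem:trim} for $U$ and $\delta/10$, and halve $\delta$.
\end{enumerate}
There are $O(\log(\alpha k))$ iterations, each of cost $\Ot(m+nk)$. At the end, all columns of $A:=X-T$ and of $A':=Y-Y^*$ have norm $\Ot(k^{-1/2})$.

\paragraph{Squaring the error.}
Define
\begin{equation}\label{eq:stat}
\hat T:=X+X^T+X^TKX-X^TY-Y^TX+Y^TZY .
\end{equation}
Substitute $X=T+A$ and $Y=Y^*+A'$. By~\eqref{eq:fix}, the terms free of $A$ and $A'$ sum to $T$. The terms linear in $A$ are $A^T(I+KT-Y^*)=0$ and its transpose. The terms linear in $A'$ are $A'^T(ZY^*-T)=0$ and its transpose. Hence
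\[
\hat T-T=A^TKA-A^TA'-A'^TA+A'^TZA' ,
\]
and every entry of this matrix is $\Ot(1/k)$ in absolute value.

\paragraph{Queries.}
It remains to evaluate an entry $(b,a)$ of~\eqref{eq:stat} within $\Ot(1/k)$. The first two terms are stored. Lemma~\ref{lem:inner} handles $X^TY$ and $Y^TX$. Together with Lemma~\ref{lem:sample}(b), it also handles $X^TKX$.

For the last term, take the matrix $U$ and the gauge $g$ from the final execution of Step~2. The matrix $U$ is tame because $|U|\le|ZY|$. Since $Y^TZY$ is symmetric, we may assume $g_b\le g_a$. Then
\[
\bigl|Y^TU-Y^TZY\bigr|_{ba}\le\sum_c|Y_{cb}|\frac{g_c}{kg_a}=\Ot\Bigl(\frac{g_b}{kg_a}\Bigr)=\Ot(1/k),
\]
and Lemma~\ref{lem:inner} applies to $Y^TU$.

A query thus makes $O(\log k)$ calls to Lemma~\ref{lem:inner}, on matrices with $\Ot(nk)$ nonzeros. This gives query time $\Ot(k)$, size $\Ot(nk)$ and preprocessing time $\Ot(m+nk)$.\qed

\end{document}
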